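# Balanced and Voluntary Coordinated Planning with Private State

Claude

*Autonomous unpublished manuscript*

## Abstract

Self-interested agents privately observe the states of their own Markov decision processes (MDPs), and a planner must choose a joint action in every period. Cavallo, Parkes and Singh implement the optimal joint policy with individual rationality and budget balance that hold in expectation at the start. Later mechanisms make one or the other hold in every period. We obtain both, for all MDPs and every discount factor: transfers sum to exactly zero in each period, and no agent wants to leave at any state. If some agent is idle in each period, this can be done in an ex post equilibrium. We show that such a condition cannot be dropped, and that individual rationality on every sample path can require a subsidy of almost $n-1$ times the system value. For multi-armed bandits about which the planner knows nothing, we determine the optimal worst-case fraction of value that must be burned: it is $(n-1)/(2^{n-1}-1)$.

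## 1 Introduction

Imagine a group of laboratories that share an instrument. Each privately observes the progress of its own experiments, and a scheduler relies on their reports to decide who goes next. Payments can make the reports honest. But the scheduler has no funds of its own, money that it keeps is lost to the group, and a laboratory will withdraw once its prospects turn negative.

Cavallo, Parkes and Singh [2006], henceforth CPS, introduced a general model of such problems. Their *Sequential-VCG* mechanism (their Theorem 2) is truthful and system-optimal in Markov perfect equilibrium (MPE). Its individual rationality (IR) and budget balance hold only ex ante, and they give an example in which an agent later wishes to quit.

We remove both qualifications at once. In each period one agent holds the claim to the future revenue of the dynamic pivot mechanism, valued in a way that ignores the holder's current report. The table summarizes the outcome. "Strong" means that honesty is optimal whatever the other agents' current states are.

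| Mechanism | MPE | IR | Net transfers |
|---|---|---|---|
| Sequential-VCG | strong | ex ante | zero ex ante |
| Dynamic pivot | strong | at every state | surplus is kept |
| Balanced team | ordinary | for patient agents with ergodic states | zero in every period |
| **Theorem 1** | ordinary | at every state | zero in every period |
| **Theorem 2** | strong | at every state | zero in every period if some agent always idles; zero conditional mean in general |

Ideally one would have strong MPE, exact balance and IR on every sample path, for all MDPs. This is impossible for two separate reasons (Theorems 3 and 7).

For Markov chains that compete for a single action, we implement Theorem 2 in linear time. We then give a distributed learning mechanism that needs no prior information and has optimal worst-case loss.

### 1.1 Related work

The closest results are the *dynamic pivot* mechanism of Bergemann and Välimäki [2010] and the *balanced team* mechanism of Athey and Segal [2013], shown in the table. Csóka, Liu, Rodivilov and Teytelboym give a balanced mechanism that resists collusion and guarantees each agent an ex ante utility. Skrzypacz and Toikka [2015] and Lamba [2022] study balance and participation in repeated trade. Several of these papers allow costs or property rights. We use the CPS assumptions of nonnegative rewards and zero outside options in an essential way. We know of no earlier mechanism for the CPS model that combines exact balance with IR at every state.

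In static problems, Dudek, Kim and Ledyard [1995] obtain Bayesian truthfulness, ex post IR and exact balance for a single object. The one-period case of Theorem 1 does so for arbitrary outcomes with nonnegative values. Treating one agent asymmetrically to balance the budget is an old idea; see Crémer and Riordan [1985]. The telescoping argument of Lemma 1 is the standard one behind the dynamic-Groves mechanisms of Cavallo [2008].

For bandits, Cavallo [2008] returns part of the pivot revenue with *dynamic-RM*. This is the dynamic counterpart of the static Bailey–Cavallo rule, whose worst-case loss is $2/n$. The optimal static rebates, and the matching lower bound, are due to Moulin [2009] and Guo and Conitzer [2009]. Our contribution is to show that their guarantee survives in every period of an arbitrary bandit problem. The tool is the value formula of Whittle [1980], in a random-variable form related to El Karoui and Karatzas [1993]. Kleinberg, Waggoner and Weyl [2016] use a similar device for auctions with search.

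## 2 Preliminaries

There are agents $I=\{1,\dots,n\}$, $n\ge2$, with a common discount factor $\gamma\in(0,1)$. Agent $i$ has finite state and action sets $S_i$ and $A_i$, a transition law $\tau_i$, and rewards $r_i(s_i,a_i)\ge0$. Transitions are independent given the joint action, which must lie in a feasible set $F$. Write $r=\sum_i r_i$ and $r_{-i}=r-r_i$.

Let $W(s)$ be the optimal discounted value of $r$, attained by a stationary policy $\pi^*$. Let $W_{-i}(s_{-i})$ be the optimal value of $r_{-i}$ over the same feasible set. With $a=\pi^*(s)$ and $s'$ the successor state, define

$$m_i=W-W_{-i},\qquad R=W-\sum_i m_i,$$

$$p_i(s)=W_{-i}(s_{-i})-r_{-i}(s,a)-\gamma\,\mathbb E\,W_{-i}(s'_{-i}).$$

The dynamic pivot mechanism charges the prices $p_i$. We have $m_i\ge0$ because $r_i\ge0$, and $p_i\ge0$ by the Bellman inequality for $W_{-i}$. The Bellman equation for $W$ gives

$$\sum_i p_i(s)=R(s)-\gamma\,\mathbb E R(s'). \tag{1}$$

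Thus $R$ is the discounted pivot revenue, and $R\ge0$.

In period $t$ the agents simultaneously report $\hat s^t$. The planner chooses $a^t$ and pays transfers $T_i^t$, which are uniformly bounded and add to the agents' rewards. We let agents observe all past reports, which only enlarges their set of deviations. The *forecast* of agent $j$'s state is

$$\mu_j^t=\tau_j(\hat s_j^{t-1},a_j^{t-1},\cdot),\qquad \mu^t=\prod_j\mu_j^t .$$

The initial forecast $\mu^0$ is a common product prior. CPS assume a known initial state, which is the case of a point mass. Conversely, any product prior arises from a known initial state through a *drawing period*, in which nothing is earned and every agent draws its state.

**Definition 1.** *A mechanism is truthful in **MPE** if, after every history, honest reporting is optimal for an agent $i$ who expects the others to be honest and believes that their current states have law $\mu^t_{-i}$. It is truthful in **strong MPE** if this holds whatever their current states are.*

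These beliefs follow Bayes' rule wherever it applies. The first notion is that of Definition 1 in CPS. The second is the strengthening in their footnote 2, also called within-period ex post equilibrium.

A mechanism is *system-optimal* if honest play implements an optimal policy. It is *periodically ex post IR* if, after every history and at every joint state, each agent's expected continuation payoff under honest play is nonnegative. It is *pathwise IR* if realized total discounted payoffs are almost surely nonnegative in equilibrium; CPS call this ex post IR. A period is *balanced* if $\sum_iT_i^t=0$.

## 3 Coordinated Planning: The General Setting

Our mechanisms start by promising each agent a continuation payoff. A *promise* is a function $U_i^t:S\to\mathbb R$ that may depend on the reports before period $t$. Promises are uniformly bounded. The associated mechanism plays $a^t=\pi^*(\hat s^t)$ and pays

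$$T_i^t=U_i^t(\hat s^t)-r_i(\hat s_i^t,a_i^t)-\gamma\,\mathbb E_{\mu^{t+1}}U_i^{t+1}. \tag{2}$$

Put $H_i^t=W-U_i^t$ and $B^t=W-\sum_iU_i^t$.

**Lemma 1.** *The mechanism (2) has the following properties.*

*(a) Honest play from state $s$ in period $t$ gives agent $i$ the payoff $U_i^t(s)$.*

*(b) For all reports, $\sum_iT_i^t=-B^t(\hat s^t)+\gamma\,\mathbb E_{\mu^{t+1}}B^{t+1}$.*

*(c) If $\mathbb E_{s_{-i}\sim\mu^t_{-i}}H_i^t(x,s_{-i})$ never depends on $x$, the mechanism is truthful in MPE. If $H_i^t$ never depends on $s_i$, it is truthful in strong MPE.*

*Proof.* Under honest play, reward plus transfer telescopes in expectation, which gives (a). For (b), sum (2) over $i$ and use

$$r(\hat s^t,a^t)=W(\hat s^t)-\gamma\,\mathbb E_{\mu^{t+1}}W.$$

The same identity rewrites (2) as

$$T_i^t=r_{-i}(\hat s^t,a^t)-H_i^t(\hat s^t)+\gamma\,\mathbb E_{\mu^{t+1}}H_i^{t+1}. \tag{3}$$

For (c), let the others be honest from period $t$ on, and let $i$ use any strategy. Fix $u\ge t$ and condition on play through period $u$. The others' next states have law $\mu_{-i}^{u+1}$ and are independent of $i$'s next report. By the hypothesis, the conditional mean of $H_i^{u+1}(\hat s^{u+1})$ is therefore $\mathbb E_{\mu^{u+1}}H_i^{u+1}$. So (3) telescopes, and $i$'s expected payoff is

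$$\mathbb E\sum_{u\ge t}\gamma^{u-t}r(s^u,a^u)-\mathbb E\,H_i^t(\hat s_i^t,s_{-i}^t).$$

In either case of (c), the last term does not depend on $i$'s strategy. The first term is the system value of a feasible policy. It is at most $\mathbb E W(s^t)$, with equality when $i$ is honest. □

In each period we designate a *holder* $k=k_t$, by any rule based on earlier reports. Let $E_k$ average out the holder's state using its forecast:

$$E_kf(s)=\sum_x\mu_k^t(x)\,f(x,s_{-k}).$$

---

**Mechanism 1. (Balanced-Pivot)** *Use (2) with the promises*

$$U_k^t=m_k+E_kR,\qquad U_j^t=E_k\,m_j\quad(j\ne k).$$

---

**Theorem 1.** *For all MDPs and every discount factor, Balanced-Pivot is truthful in MPE, system-optimal and periodically ex post IR. Every period is balanced, whatever the agents report.*

*Proof.* The promises are nonnegative because $m_i\ge0$ and $R\ge0$. Lemma 1(a) then gives IR.

We have $R+\sum_{j\ne k}m_j=W_{-k}$, and this does not depend on $s_k$. Hence

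$$\sum_iU_i^t=m_k+E_kW_{-k}=m_k+W_{-k}=W.$$

So $B^t\equiv0$, and Lemma 1(b) gives balance.

For the holder, $H_k^t=W_{-k}-E_kR$ does not depend on $s_k$. For $j\ne k$,

$$E_kH_j^t=E_k(W-m_j)=E_kW_{-j},$$

which does not depend on $s_j$. Lemma 1(c) gives truthfulness, and honest play implements $\pi^*$. □

The proof averages over only one agent's current state. It also shows that, before reports are made, every agent expects at least its payoff $m_i$ from the dynamic pivot mechanism.

### 3.1 Stronger equilibrium in worlds with an idle agent

To obtain strong MPE, we leave the other agents' promises unaveraged and choose a holder whose state is predictable.

---

**Mechanism 2. (Resale-Pivot)**
- *Choose a holder $k_t$ whose forecast is a point mass, if there is one, and any holder otherwise.*
- *Use (2) with $U_k^t=m_k+E_kR$ and $U_j^t=m_j$ for $j\ne k$.*

---

By (1), the transfers are as follows, with all functions evaluated at $\hat s^t$:

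$$T_i^t=-p_i+\mathbf 1[i=k_t]\,E_{k_t}R-\mathbf 1[i=k_{t+1}]\Big(R-\sum_jp_j\Big). \tag{4}$$

The outgoing holder sells the revenue stream. The incoming holder buys it and collects this period's prices.

**Theorem 2.** *For all MDPs, Resale-Pivot is truthful in strong MPE, system-optimal and periodically ex post IR. In equilibrium, each period's net transfer has mean zero given the past.*

*Suppose also that one agent's initial state is known, and that at every state $s$ some agent's transition under $\pi^*(s)$ is deterministic. Then every period of equilibrium play is balanced.*

*Proof.* The promises are nonnegative. Neither $H_j^t=W_{-j}$ nor $H_k^t=W_{-k}-E_kR$ depends on its own agent's state. Lemma 1 gives truthfulness, optimality and IR.

Summing (4) gives $\sum_iT_i^t=(E_kR-R)(\hat s^t)$. In equilibrium $\hat s^t$ has conditional law $\mu^t$, so this has mean zero. Under the additional hypothesis, $\mu_k^t$ is always a point mass. The net transfer then vanishes whenever the holder reports that point, as it does in equilibrium. □

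The hypothesis holds whenever the agents cannot all act at once and idle agents keep their states. The active agents may have arbitrary MDPs. Theorem 7(a) shows that the hypothesis cannot be removed.

### 3.2 The cost of IR on every path

The *Sequential-Groves* mechanism of CPS (their Theorem 1) is pathwise IR, at an expected cost of $(n-1)W(s^0)$. In the worst case no mechanism is cheaper, even in ordinary MPE. The reason is that an agent who can never lose treats an experiment as a free option.

**Theorem 3.** *For all $n\ge2$, $\gamma\in(0,1)$ and $\varepsilon>0$, there is an instance with known initial state in which every system-optimal, pathwise IR mechanism that is truthful in MPE has expected discounted net payments of at least $(n-1-\varepsilon)W(s^0)$.*

*Proof.* After a drawing period, one agent acts per period, and the others earn nothing and keep their states. We value all payoffs as of the period after the draw, and multiply them by $1-\gamma$.

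Let $C(v)$ be a chain that earns $v$ at every activation. Let $L(q,v)$ earn nothing for $D$ activations and then become $C(v)$ with probability $q$ (success), or $C(0)$ otherwise. Fix $\delta\in(0,1/2)$ and choose $D$ with $\gamma^D\le\delta$. Set

$$v'=\frac{2}{\delta\gamma^D},\qquad v=\frac{1-2\delta}{q\gamma^D},$$

with $q$ small enough that $v'\le\delta v$.

Agent 1 draws $C(\delta)$ with probability $\eta$, and $C(1)$ otherwise. Every other agent draws each of $L(\frac12,v')$ and $L(q,v)$ with probability $\eta$, and $C(0)$ otherwise. Call agent 1's draw $C(1)$ and the others' draws $C(0)$ *typical*. Any set of agents is entirely typical with probability at least $1-2n\eta$.

Fix $i\ge2$. We first record two consequences of optimality when everyone else is typical.

* Suppose $i$ draws $L(\frac12,v')$. Let $Q$ be its normalized expected discounted number of activations after success. The system value is at least $\gamma^Dv'/2$ and at most $1+v'Q$. So $Q\ge(1-\delta)\gamma^D/2$, and the same quantity conditional on success is at least $(1-\delta)\gamma^D$.
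* Suppose $i$ draws $L(q,v)$. Valued at the time of the outcome, the $D$ activations displace at least $\gamma^{-D}-1$ of agent 1's reward. They return at most $qv<\gamma^{-D}-1$. So they are never completed, and $i$ earns no reward.

Now let $L(q,v)$ imitate $L(\frac12,v')$, reporting success or failure as it occurs. Given either outcome, it receives the imitated type's payoff, which is nonnegative by pathwise IR. It also receives an extra $v-v'$ for each activation after success. By truthfulness, its equilibrium payoff is at least

$$q(v-v')(1-\delta)\gamma^D(1-2n\eta)\ \ge\ (1-\delta)^2(1-2\delta)(1-2n\eta).$$

Type $C(0)$ can imitate $L(q,v)$ by simulating it. It forgoes only that type's expected reward, which is at most $2n\eta v$.

Finally, agent 1 of type $C(1)$ can imitate $C(\delta)$, which is always activated when the others are typical. This earns at least $(1-\delta)(1-2n\eta)$.

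All remaining types have nonnegative payoffs. Let $\eta\to0$ and then $\delta\to0$. The lower bound on the total expected payoff tends to $n$, while the system value tends to $1$. The difference is paid by the planner. □

## 4 Coordinated Planning: Markov Chains

Suppose now that each agent is a Markov chain with bounded nonnegative rewards. Exactly one chain is activated per period. The others earn nothing and do not move. The *Gittins index* of state $x$ is

$$G_i(x)=\sup_{\sigma\ge1}\frac{\mathbb E\sum_{t<\sigma}\gamma^tr_i(x_t)}{\mathbb E\sum_{t<\sigma}\gamma^t},$$

where $x_0=x,x_1,\dots$ is a run of the chain and $\sigma$ is a stopping time. Let $\Theta$ be independent of the run, with $\Pr(\Theta\ge t)=\gamma^t$. Define the *surrogate value*

$$X_i=\min_{0\le t\le\Theta}G_i(x_t).$$

It can be sampled by a simulation of expected length $1/(1-\gamma)$. Different agents' surrogate values are drawn independently.

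**Theorem 4.** [Gittins and Jones, 1974; Whittle, 1980] *For any nonempty set $J$ of chains with countable state spaces and bounded nonnegative rewards, always activating a chain of highest index is optimal. The optimal value is $\mathbb E[\max_{j\in J}X_j]/(1-\gamma)$.*

Whittle's formula is usually written as

$$\frac1{1-\gamma}\int_0^\infty\Big(1-\prod_{j\in J}\mathbb E\gamma^{\sigma_j(u)}\Big)\,du,$$

where $\sigma_j(u)$ is the first time $t\ge0$ at which chain $j$'s index is at most $u$. The two forms agree because $\Pr(X_j\le u)=\mathbb E\gamma^{\sigma_j(u)}$.

Write $x_{(l)}$ for the $l$-th largest entry of a vector $x$, and let $w$ be the activated agent. Theorem 4 gives

$$R=\frac{\mathbb E X_{(2)}}{1-\gamma},\qquad p_w=\mathbb E\max_{j\ne w}X_j,\qquad p_j=0\quad(j\ne w). \tag{5}$$

The last equality holds because $w$ still has the highest index when $j$ is removed.

---

**Mechanism 3. (Gittins-Resale)** *The planner computes all indices and takes $k_0$ to be an agent whose initial state is known. In each period:*

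1. *It activates an agent $w$ of highest reported index and chooses $k_{t+1}\ne w$.*
2. *It samples $X$ from the reported states and sets $P=\max_{j\ne w}X_j$ and $Y=X_{(2)}/(1-\gamma)$.*
3. *If $k_t$ reported its forecast state, it sets $Y'=Y$. Otherwise it computes $Y'$ in the same way as $Y$, after resampling $X_{k_t}$ from the forecast state.*
4. *Agent $w$ pays $P$, agent $k_t$ receives $Y'$, and agent $k_{t+1}$ pays $Y-P$.*

---

**Theorem 5.** *Gittins-Resale is truthful in strong MPE, system-optimal and periodically ex post IR. Every period of equilibrium play is balanced, for every outcome of the sampling. After the indices are computed, each period takes expected time $O(n/(1-\gamma))$, counting a simulated transition as one step.*

*Proof.* The incoming holder is idle, so its next forecast is a point mass. By (5), the expected transfers given any reports are those in (4). Incentives and IR therefore follow from Theorem 2. The net transfer is $Y'-Y$, which is zero in equilibrium. A period requires at most $n+1$ simulations and $O(n)$ other operations. □

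This upgrades both ex ante guarantees in Theorem 4 of CPS and keeps the running time linear in $n$.

### 4.1 A distributed implementation for coordinated learning

In the learning problem of CPS, each agent's state is its posterior about its own arm, and priors are private. We therefore allow countable state spaces and assume that the planner knows neither the models nor the initial states. Theorem 7 will show that some money must then be burned. We burn the smallest possible worst-case fraction,

$$\lambda_n=\frac{n-1}{2^{n-1}-1}.$$

We first derive the static rebates of Moulin and of Guo and Conitzer in the form we need.

**Lemma 2.** *There is a symmetric piecewise linear function $g:\mathbb R_{\ge0}^{n-1}\to\mathbb R_{\ge0}$ that does not depend on the largest order statistic and satisfies, for all $b\in\mathbb R^n_{\ge0}$,*

$$0\le b_{(2)}-\sum_ig(b_{-i})\le\lambda_n\,b_{(2)}.$$

*Proof.* For $1\le l\le n$, let

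$$e_l=\sum_{j>l,\ j\text{ even}}\binom nj,\qquad y_l=\binom{n-1}l+(-1)^l\lambda_ne_l.$$

Then $y_1=y_n=0$. For $2\le l\le n$, Pascal's rule gives

$$y_{l-1}+y_l=\binom nl\big(1-\lambda_n\mathbf 1[l\text{ even}]\big). \tag{6}$$

Clearly $y_l\ge0$ for even $l$. For odd $l<n$, Pascal's rule gives $e_l=\sum_{j\ge l}\binom{n-1}j$. The ratio $\binom{n-1}{l}\big/\sum_{j\ge l}\binom{n-1}j$ equals $\lambda_n$ at $l=1$. It is nondecreasing in $l$, by log-concavity of the binomial coefficients. So $y_l\ge0$ for odd $l$ too.

Put $z_0=0$ and $z_l=y_l\big/\big(n\binom{n-1}l\big)$ for $1\le l<n$. Define

$$g(x)=\int_0^\infty z_{\#\{j:\,x_j>u\}}\,du .$$

This is nonnegative, and it ignores $x_{(1)}$ because $z_0=z_1=0$.

Consider a level $u$ exceeded by exactly $l$ entries of $b$. The integrand of $b_{(2)}-\sum_ig(b_{-i})$ at that level is

$$\mathbf 1[l\ge2]-l\,z_{l-1}-(n-l)\,z_l,$$

where terms with a zero coefficient are omitted. This is $0$ for $l\le1$. For $l\ge2$, dividing (6) by $\binom nl$ shows that it equals $\lambda_n\mathbf 1[l\text{ even}]$. Integrating over $u$ completes the proof. □

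---

**Mechanism 4. (Learning-Gittins-Rebate)** *In each period:*

1. *Each agent $i$ sends two numbers $0\le\hat X_i\le\hat G_i$. An honest agent sends a fresh private sample of its surrogate value and its current index.*
2. *The planner activates $w\in\arg\max_i\hat G_i$. It sets $b_w=\hat G_w$ and $b_j=\hat X_j$ for $j\ne w$.*
3. *It pays $T_i=g(b_{-i})-\mathbf 1[i=w]\,b_{(2)}$.*

---

**Theorem 6.** *Learning-Gittins-Rebate is truthful in strong MPE, system-optimal and periodically ex post IR. For all messages, the planner's surplus in each period lies in $[0,\lambda_nb_{(2)}]$. From every state $s$, the agents' equilibrium payoffs total at least*

$$W(s)-\lambda_nR(s)\ \ge\ (1-\lambda_n)W(s).$$

*The planner uses $O(n\log n)$ operations per period.*

*Proof.* Fix $i$ and suppose the others are honest. Define

$$Z_i(s_{-i})=\frac{\mathbb E\,g(X_{-i})}{1-\gamma}\ge0,\qquad H_i=W_{-i}-Z_i.$$

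We claim that, whatever $i$ sends, its expected transfer is

$$r_{-i}-H_i(s_{-i})+\gamma\,\mathbb E H_i(s'_{-i}). \tag{7}$$

*Case $w=i$.* The others earn nothing and do not move, so (7) equals $-(1-\gamma)H_i$. By Theorem 4 this is $\mathbb E g(X_{-i})-\mathbb E\max_{j\ne i}X_j$, which is $i$'s expected transfer.

*Case $w\ne i$.* Agent $w$ has the highest index in $I\setminus\{i\}$, so $r_{-i}-W_{-i}+\gamma\,\mathbb EW_{-i}(s'_{-i})=0$. It remains to show that

$$\mathbb E\,g(b_{-i})=Z_i(s_{-i})-\gamma\,\mathbb EZ_i(s'_{-i}). \tag{8}$$

Let $X'_w$ be a surrogate value drawn from $w$'s random successor state. The time $\Theta$ is memoryless. So $X_w$ has the law of $G_w$ with probability $1-\gamma$, and of $\min(G_w,X'_w)$ with probability $\gamma$.

Every other coordinate of $X_{-i}$ satisfies $X_j\le G_j\le G_w$. Capping $X'_w$ at $G_w$ can therefore change only the largest order statistic, which $g$ ignores. Thus

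$$\mathbb E\,g(X_{-i})=(1-\gamma)\,\mathbb E\,g(b_{-i})+\gamma\,\mathbb E\,g(X'_w,X_{-i,-w}).$$

Dividing by $1-\gamma$ gives (8) and proves the claim.

Summing (7) over time shows that $i$'s payoff is the expected system reward minus $H_i(s_{-i})$. By Theorem 4, honesty maximizes it, and the maximum is $m_i+Z_i\ge0$. This proves truthfulness, optimality and IR.

The surplus bound is Lemma 2. In equilibrium $\mathbb E\,b_{(2)}=p_w$ by (5), so (1) bounds the expected discounted surplus by $\lambda_nR\le\lambda_nW$. With the $z_l$ precomputed, one sort and prefix sums give all the rebates. □

With 20 agents the loss is below $0.004\%$, whereas $2/n$ is $10\%$. Theorems 5 and 6 of CPS give only ex ante IR and ex ante absence of deficit, and the latter takes $O(n^2)$ time per period.

As with the simulated trajectories in CPS, an agent is indifferent about the sample it contributes. A planner that knows the models can draw the samples itself.

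### 4.2 Optimality of the loss

Let initial states be private. Let $u_i(s)$ be agent $i$'s equilibrium payoff from initial state $s$, and let $L(s)=W(s)-\sum_iu_i(s)$ be the *loss*. Call a mechanism *admissible* if it is system-optimal, is truthful in strong MPE, and has $u_i\ge0$ and $L\ge0$ at every initial state. It may be randomized, history-dependent and tailored to the models.

**Theorem 7.**

*(a) For all $n$, $\gamma$ and $\varepsilon>0$, there are finite Markov chains on which every admissible mechanism has $L(s)\ge(\lambda_n-\varepsilon)W(s)$ at some $s$ with $W(s)>0$. If a drawing period with full support is added, no system-optimal mechanism that is truthful in strong MPE balances every period of equilibrium play.*

*(b) Suppose one agent has a single choice between two actions, and the rest of this section's model is unchanged. For every sufficiently large $n$ there is an instance, with $\gamma$ depending on $n$, on which every admissible mechanism has $L(s)\ge W(s)/20>0$ at some $s$.*

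*Proof.* Multiply all values by $1-\gamma$. Give each agent a base model with a fixed starting point, together with a private, permanent scale $c\in\{0,1/K,\dots,1\}$ that multiplies its rewards. Identify initial states with vectors of scales. Constants in $O(1/K)$ may depend on $n$ and the base models, but not on the mechanism.

Fix $i$ and $s_{-i}$. Let $Q(c)$ be $i$'s expected discounted unscaled reward in equilibrium at scale $c$. Scale $c'$ can imitate scale $c$, and the planner can reuse at $c'$ its policy for $c$. Hence both $f=u_i$ and $f=W$ satisfy

$$f(c')\ge f(c)+(c'-c)Q(c).$$

The increments of both functions from $c$ to $c+1/K$ therefore lie in $[Q(c)/K,\ Q(c+1/K)/K]$. Their total increments from $0$ to $1$ differ by at most $(Q(1)-Q(0))/K$.

Write $\zeta_i(s_{-i})=u_i(0,s_{-i})$, and note that $W(0,s_{-i})=W_{-i}(s_{-i})$. For $s\in\{0,1\}^n$ we obtain

$$L(s)=R(s)-\sum_i\zeta_i(s_{-i})+O(1/K). \tag{9}$$

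This uses only truthfulness and optimality. For an admissible mechanism we also have $\zeta_i\ge0$.

*(a)* Let every base chain earn 1 forever, so that $R(s)=\mathbf 1[|s|\ge2]$, where $|s|$ is the number of ones. As in the static argument, an alternating sum cancels every $\zeta_i$:

$$\sum_{s\in\{0,1\}^n}(-1)^{|s|}L(s)=n-1+O(1/K).$$

For large $K$, then, $L$ is not identically zero. Applied to the play that follows a drawing period, this proves the second claim.

For an admissible mechanism, $L(0)=0$ and $L\ge0$. So one of the $2^{n-1}-1$ nonzero profiles with $|s|$ even has $L(s)\ge\lambda_n-O(1/K)$. At that profile $W(s)=1$.

*(b)* Let $d=\lfloor n/4\rfloor$, $\gamma=e^{-1/(5d)}$ and $x_l=1-\gamma^l$. Each agent $i\ge2$ has a job that earns 1 once. When first activated, agent 1 chooses between two options. It can earn 1 at every activation, or it can earn $\beta/(1-\gamma)$ once, where $\beta=1-\gamma x_d\ge1-\gamma$.

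Call an agent *present* if its scale is 1. With $l$ jobs present, the system value is $x_l$ without agent 1, and $\max(1,\beta+\gamma x_l)$ with it. The latter equals 1 for $l\le d$.

Write $R_l$ for the value of $R$ with agent 1 and $l$ jobs present, and $R_l^0$ for its value with $l$ jobs alone. From $R=W-\sum_im_i$,

$$R_l=x_l\quad(l\le d),$$

$$R_{d+1}=x_{d+1}-(d+1)(1-\gamma)\gamma^{d+1},\qquad R^0_d=x_d-d(1-\gamma)\gamma^{d-1}.$$

As $n\to\infty$, both $R_{d-1}$ and $R_d$ tend to $\alpha=1-e^{-1/5}$. Both $R_{d+1}$ and $R^0_d$ tend to $\alpha'=1-\frac65e^{-1/5}$.

Let $\bar\zeta(l)$ be the average of $\zeta_i$ over $i\ge2$ and over profiles with agent 1 and $l$ other jobs present. Let $\bar\zeta_1(l)$ be the average of $\zeta_1$ with $l$ jobs present. By (9), the average loss with agent 1 and $l$ jobs present is

$$L_l=R_l-\bar\zeta_1(l)-l\,\bar\zeta(l-1)-(n-1-l)\,\bar\zeta(l)+O(1/K).$$

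Use $L_{d-1}\ge0$, $L_{d+1}\ge0$, and the nonnegativity of the loss with $d$ jobs alone. Up to $O(1/K)$, these give

$$\bar\zeta(d-1)\le\frac{R_{d-1}}{n-d},\qquad \bar\zeta(d)\le\frac{R_{d+1}}{d+1},\qquad \bar\zeta_1(d)\le R_d^0.$$

Therefore

$$L_d\ge R_d-R_d^0-\frac{d}{n-d}R_{d-1}-\frac{n-1-d}{d+1}R_{d+1}-O(1/K).$$

The terms before the error tend to $\frac23\alpha-4\alpha'>0.0507$. Take $n$ large and then $K$ large. Some profile with $W=1$ then has loss at least $1/20$. □

## 5 Conclusion

In the CPS model, optimal planning is always compatible with exact budget balance in every period and with voluntary participation at every state. One predictable agent per period is enough to achieve this in strong MPE. Without such an agent it can be impossible, and pathwise IR can cost as much as Sequential-Groves.

When the planner knows nothing about a bandit problem, the optimal worst-case loss equals that of a single static auction, $(n-1)/(2^{n-1}-1)$. This rate does not extend to agents that choose among several actions, where a constant loss can be unavoidable. We have not determined the best such constant, or whether that loss vanishes as $n$ grows with $\gamma$ fixed.

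## References

- S. Athey and I. Segal. An efficient dynamic mechanism. *Econometrica*, 2013.
- D. Bergemann and J. Välimäki. The dynamic pivot mechanism. *Econometrica*, 2010.
- R. Cavallo. Efficiency and redistribution in dynamic mechanism design. *ACM EC*, 2008.
- R. Cavallo, D. C. Parkes and S. Singh. Optimal coordinated planning amongst self-interested agents with private state. *UAI*, 2006. arXiv:1206.6820.
- J. Crémer and M. Riordan. A sequential solution to the public goods problem. *Econometrica*, 1985.
- E. Csóka, H. Liu, A. Rodivilov and A. Teytelboym. A collusion-proof efficient dynamic mechanism. Working paper. See also E. Csóka, arXiv:2110.15219.
- M. Dudek, T. Kim and J. Ledyard. First best Bayesian privatization mechanisms. Caltech Social Science Working Paper 896, 1995.
- N. El Karoui and I. Karatzas. General Gittins index processes in discrete time. *PNAS*, 1993.
- J. C. Gittins and D. M. Jones. A dynamic allocation index for the sequential design of experiments. In *Progress in Statistics*, 1974.
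- M. Guo and V. Conitzer. Worst-case optimal redistribution of VCG payments in multi-unit auctions. *Games and Economic Behavior*, 2009.
- R. Kleinberg, B. Waggoner and E. G. Weyl. Descending price optimally coordinates search. *ACM EC*, 2016.
- R. Lamba. Efficiency with(out) intermediation in repeated bilateral trade. arXiv:2202.04201, 2022.
- H. Moulin. Almost budget-balanced VCG mechanisms to assign multiple objects. *Journal of Economic Theory*, 2009.
- A. Skrzypacz and J. Toikka. Mechanisms for repeated trade. *American Economic Journal: Microeconomics*, 2015.
- P. Whittle. Multi-armed bandits and the Gittins index. *Journal of the Royal Statistical Society B*, 1980.
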